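\documentclass[a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\aug}{aug}

\begin{document}
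\title{Integrability of the Gauss--Manin connection for deformation by group cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of group cohomology, for the Gauss--Manin connection to have monodromy for all algebras graded by a discrete group and deformed by a given $2$-cocycle. Conjugacy classes of infinite order are included. The condition holds for every group of finite rational homological dimension, so that periodic cyclic homology is then invariant under the deformation. Boundedness of the cohomology of the group is not enough: we construct a group with the rational cohomology of $S^1 \times S^2$ whose twisted group algebras have different periodic cyclic homology.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the periodic cyclic homology of an algebra $A$ graded by a discrete group $\Gamma$, when the product is twisted by the cocycles $\omega^t = e^{tc}$ for an additive $2$-cocycle $c$ on $\Gamma$. We ask whether the groups $\HP_*(A_{\omega^t})$ can be identified with each other by parallel transport.

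The basic example is the noncommutative torus, whose periodic cyclic cohomology does not depend on the parameter although its Hochschild cohomology does~\cite{Co,Yas2}. The same invariance holds for all Rieffel deformations~\cite{Ne}. For general $\Gamma$, the operator K-theory of the deformed algebras is constant if $\Gamma$ satisfies the Baum--Connes conjecture with coefficients~\cite{Yam2}.

The infinitesimal form of parallel transport is Getzler's Gauss--Manin connection~\cite{Ge}. The cyclic complex of $A_{\omega^t}$ splits along the conjugacy classes of $\Gamma$, and the connection has been integrated on some of the summands. Yamashita~\cite[Theorem~1]{Yam1} treated the class of the identity, that is, the invariant cyclic cocycles. Assuming that $H^*(\Gamma)$ is bounded, he showed that the monodromy is the cup product with the exponential of $[c]$. Chakraborty and Yamashita~\cite{CY} extended this to the classes of finite order. A class of infinite order can be discarded if the Euler class of the centralizer $Z_g$ over $Z_g/\gen{g}$ is nilpotent~\cite{Bu,Ni,CY}. This nilpotency fails in general. For groups with a finite classifying space it is the subject of Burghelea's conjecture, which is open as far as we know; see~\cite{EM}.

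Our main result (Theorem~\ref{thm:main}) decides when the monodromy exists, for every group, every cocycle, and every union $\Sigma$ of conjugacy classes. It exists over $\Sigma$ for all graded algebras if and only if a single trace on $\C[\Gamma]$, the indicator function of $\Sigma$, extends to a flat periodic cyclic class over the formal power series ring $\C[[t]]$. This in turn is equivalent to an explicit condition on the cohomology of the centralizers. For $\Sigma = \{e\}$ the condition says that $[c]$ is nilpotent, which is therefore the optimal hypothesis in Yamashita's theorem.

The condition holds whenever the centralizers of the elements of $\Sigma$ have uniformly bounded cohomology (Theorem~\ref{thm:bounded}). In particular, for any group of finite rational homological dimension we get $\HP_*(A_{\omega^t}) \simeq \HP_*(A)$ for all $A$, $c$, and $t$, without assuming the Burghelea or the Baum--Connes conjecture. One might expect this isomorphism for all groups, or at least under the hypothesis of~\cite{Yam1}. We show that this is false (Theorem~\ref{thm:jump}). There is a torsion-free group with the rational cohomology of $S^1 \times S^2$ for which $\HP_*(\C[\Gamma]_{\omega^t})$ has dimension four for every $t \neq 0$, and infinite dimension for $t = 0$.

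The proofs use the picture of Cuntz and Quillen~\cite{CQ1}. There the connection becomes the ordinary derivative, and the cocycles on twisted group algebras become functions on words in $\Gamma$, which act on graded algebras by multiplication (Section~\ref{sec:words}). The central point is that a formal flat extension can always be replaced by an analytic one (Proposition~\ref{prop:analytic}). No norm estimate is involved. Instead, the multiplicative structure forces each cycle to satisfy a differential equation of finite order, by an argument resembling the proof that coalgebras are locally finite. This takes the place of the Banach space structure in Yashinski's rigidity theorem~\cite{Yas1}. As in~\cite[Theorem~1]{Yam1}, our setting is algebraic, and we make no claim about Fr\'echet completions.

\section{Preliminaries}

We put $I = [-1,1]$. We fix a discrete group $\Gamma$, a $2$-cocycle $c \colon \Gamma \times \Gamma \to \C$ with $c(e,g) = c(g,e) = 0$, and a subset $\Sigma \subset \Gamma$ invariant under conjugation. We write $\omega^t = e^{tc}$; the setting of~\cite{Yam1} is $c = \sqrt{-1}\,\omega_0$ with $\omega_0$ real. For $g \in \Gamma$, we denote its conjugacy class by $[g]$ and its centralizer by $Z_g$, and put $N_g = Z_g/\gen{g}$. Algebras need not be unital, and all tensor products are algebraic.

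\subsection{Deformation of graded algebras}

Let $A = \bigoplus_{g} A_g$ be a $\Gamma$-graded algebra. Given a commutative $\C$-algebra $R$ and a normalized $R^\times$-valued $2$-cocycle $\omega$, let $A_{R,\omega}$ be $R \otimes A$ with the product
\[
a * a' = \omega(g,h)\, aa' \quad (a \in A_g,\ a' \in A_h).
\]
For $R = \C$ we write $A_\omega$. We mainly use three rings of functions of $t$: the ring $C^\infty(I)$, the ring $\cO$ of germs of complex valued analytic functions around $I$, and $\C[[t]]$. For these we put $\partial = d/dt$ and $A_R = A_{R,\omega^t}$.

\subsection{Gauss--Manin connection}

For an $R$-algebra $\cA$ with unitization $\cA^+$, put $C_0(\cA) = \cA$ and $C_n(\cA) = \cA^+ \otimes \cA^{\otimes n}$, with tensor products over $R$. The groups $\HP_*(\cA)$ and $\HP^*(\cA)$ are defined by $b + B$ on $\prod_n C_n$ and on $\bigoplus_n \Hom_R(C_n, R)$. Thus a periodic cochain has only finitely many components, also when $R = \C[[t]]$. The complex $\Tot_n = C_n \oplus C_{n-2} \oplus \cdots$ defines $\HC_n$ and $\HC^n$, and $\HP^*$ is the direct limit of the $\HC^n$ along the periodicity operator $S$.

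For $\cA = A_{R,\omega}$, the tensors whose total degree lies in $\Sigma$ span a direct summand, which we indicate by the subscript $\Sigma$. We let $\tau_\Sigma$ be the trace on $\C[\Gamma]$ given by the indicator function of $\Sigma$.

We use the conventions of~\cite[Section~2]{Yas1} for Getzler's operations. A Hochschild $k$-cochain $D$ has a Lie derivative $\cL_D$ and an interior product $\iota_D = \mathbf{b}_D + \mathbf{B}_D$, where
\[
\mathbf{b}_D(a_0, \ldots, a_n) = (-1)^{k-1} (a_0 D(a_1, \ldots, a_k), a_{k+1}, \ldots, a_n).
\]
The operator $\mathbf{B}_D$ has degree $2-k$. It is a signed sum of terms obtained by applying $D$ to consecutive entries, permuting cyclically, and inserting the unit. For $k = 1$, the operator $\cL_D$ is the extension of $D$ by the Leibniz rule, and $\delta D(a,a') = D(a)a' + aD(a') - D(aa')$. The Cartan homotopy formula~\cite{Ge} is
\begin{equation}\label{eq:cartan}
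[b+B, \iota_D] = \cL_D - \iota_{\delta D}.
\end{equation}

Now let $D$ be a connection on the $R$-module $\cA$, that is, $D(ra) = (\partial r) a + r D(a)$. Then $\delta D$ is $R$-bilinear, and $\nabla_D = \cL_D - \iota_{\delta D}$ is a connection commuting with $b+B$. For another connection $D'$, formula~\eqref{eq:cartan} gives $\nabla_D - \nabla_{D'} = [b+B, \iota_{D-D'}]$. The induced operator $\nabla$ on $\HP_*(\cA)$ is the Gauss--Manin connection. On $A_R$ we take $D = \partial$. On cochains we put $\nabla \phi = \partial \circ \phi - \phi \circ \nabla$, which also defines a map $\HC^n \to \HC^{n+2}$. A class is \emph{flat} if $\nabla$ annihilates it.

We say that the connection is \emph{integrable over $\Sigma$} for $A$ if, with $R = C^\infty(I)$, evaluation at each $t \in I$ maps the flat classes of $\HP_*(A_R)_\Sigma$ and $\HP^*(A_R)_\Sigma$ bijectively onto $\HP_*(A_{\omega^t})_\Sigma$ and $\HP^*(A_{\omega^t})_\Sigma$. The resulting isomorphisms between the fibers are the \emph{monodromy}.

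\subsection{The \texorpdfstring{$X$}{X}-complex}

Let $T = R \otimes \bigoplus_{m \ge 1} A^{\otimes m}$ be the tensor algebra. It does not depend on $\omega$. The kernel $J = J_\omega$ of $T \to A_{R,\omega}$ is generated by the elements $\varpi(a,a') = a * a' - a \otimes a'$. By~\cite{CQ1}, the map
\begin{equation}\label{eq:forms}
\bigoplus_{k} C_{2k}(A_{R,\omega}) \to T, \quad (a_0, \ldots, a_{2k}) \mapsto a_0\, \varpi(a_1,a_2) \cdots \varpi(a_{2k-1}, a_{2k})
\end{equation}
is bijective, and $J^n$ corresponds to the summands with $k \ge n$. In particular $T/J^n$ and its $\Sigma$-part are free $R$-modules.

On $A^{\otimes m}$, put $\sigma(a_1, \ldots, a_m) = (a_m, a_1, \ldots, a_{m-1})$ and $\cN = 1 + \sigma + \cdots + \sigma^{m-1}$. The commutator quotient of $\Omega^1 T$ is identified with $T$ by the map $\natural(x\, da\, y) = yxa$, for $a \in A$ and $x, y \in T^+$. The $X$-complex of $T$ is then the $\Z/2\Z$-graded complex
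\[
X_0 = X_1 = T, \qquad \cN \colon X_0 \to X_1, \qquad 1 - \sigma \colon X_1 \to X_0.
\]
We say that a $\C$-linear operator has \emph{shift at most $r$} if it maps $J^{n+r}$ into $J^n$ for all $n$. We have
\begin{equation}\label{eq:natural}
\natural(J^i\, \Omega^1 T\, J^j) \subset J^{i+j},
\end{equation}
so $\cN = \natural d$ has shift at most $1$. The same holds for $1-\sigma$, since $J^{n+1} \subset J^n A$, and for the derivation $\partial$. We write $X(A_{R,\omega})$ for $X$ with the $J_\omega$-adic topology. Its homology is taken after completion, and its cochains are the $R$-linear functionals which vanish on some $J^n$.

Descriptions of the Gauss--Manin connection through free algebras are known, see for example~\cite{GS}. We need the following one.

\begin{prop}\label{prop:X}
The complex $X(A_{R,\omega})_\Sigma$ computes $\HP_*(A_{R,\omega})_\Sigma$ and $\HP^*(A_{R,\omega})_\Sigma$, naturally in $R$. For $A_R$, the Gauss--Manin connection is induced by $\partial$.
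\end{prop}

\begin{proof}
Put $\cA = A_{R,\omega}$, and let $\cT$ be the pro-algebra $(T/J^n)_n$. The natural projections
\[
C_*(\cA) \leftarrow C_*(\cT) \rightarrow X(\cT)
\]
are homotopy equivalences of pro-complexes, where $C_*$ carries $b+B$ and the Hodge filtration. The first one is so by Goodwillie's theorem, and the second because $\cT$ is quasi-free~\cite{CQ1,CQ2}. These results hold in $\Q$-linear tensor categories, in particular for $R$-modules; see~\cite{CV} and~\cite[Chapter~4]{Me}. Both maps respect the $\Sigma$-parts, and $X(\cT)$ is the pro-complex $(X/J^n)_n$. This gives the first assertion.

Transport the connection $\cL_\partial$ on the left hand side of~\eqref{eq:forms} to a connection $D$ on $T$. It preserves each $J^n$ and induces $\partial$ on $\cA$. Hence the first projection intertwines $\nabla_D$ with $\nabla$. Since $\partial$ is a derivation of $T$, we have $\nabla_\partial = \cL_\partial$ on $C_*(\cT)$, and the second projection intertwines it with $\partial$. Finally $\nabla_D - \nabla_\partial = [b+B, \iota_{D - \partial}]$, and $\iota_{D-\partial}$ acts on $C_*(\cT)$ because $D - \partial$ has shift at most $1$.
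\end{proof}

This proof uses only naturality and the Cartan formula, so it applies equally to the conventions of~\cite{Ge,Yam1}.

\section{Action of functions on words}\label{sec:words}

Let $T_\Gamma$ be the tensor algebra for $A = \C[\Gamma]$. It has as an $R$-basis the set $W$ of nonempty words $(g_1, \ldots, g_m)$ in $\Gamma$. We identify functions $f \colon W \to R$ with $R$-linear functionals on $T_\Gamma$, and say that $f$ has \emph{$\omega$-order at most $r$} if it vanishes on $J_\omega^{r+1}$. The even cocycles of $X(\C[\Gamma]_{R,\omega})$ are the $\sigma$-invariant functions of finite $\omega$-order. The even coboundaries are the functions $\eta \cN$ with $\eta$ of finite $\omega$-order. The trace $\tau_\Sigma$ corresponds to the indicator function $1_\Sigma$ of the words with product in $\Sigma$.

For any graded algebra $A$, a function $f$ acts on $X_0$ and $X_1$ by
\[
M_f(a_1, \ldots, a_m) = f(g_1, \ldots, g_m)\, (a_1, \ldots, a_m) \quad (a_i \in A_{g_i}).
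\]
If $f$ is $\sigma$-invariant, then $M_f$ is a chain map. This is a concrete form of the exterior product of $X$-complexes, for which see~\cite{Pu}.

\begin{prop}\label{prop:mult}
Let $\omega$ and $\omega'$ be normalized $R^\times$-valued $2$-cocycles, and let $f$ have $\omega$-order at most $r$.
\begin{enumerate}
\item[(a)] We have $M_f(J_{\omega\omega'}^{n+r}) \subset J_{\omega'}^n$ for all $n$. In particular, if $f'$ has finite $\omega'$-order, then $ff'$ has finite $\omega\omega'$-order.
\item[(b)] The chain map $M_{f\cN}$ is null homotopic, by an $R$-linear homotopy which preserves the $\Sigma$-part and maps $J_{\omega\omega'}^{n+r+2}$ into $J_{\omega'}^n$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The homomorphism $\alpha \colon T \to T \otimes_R T_\Gamma$ given by $a \mapsto a \otimes g$ on $A_g$ covers a homomorphism $A_{R,\omega\omega'} \to A_{R,\omega'} \otimes_R \C[\Gamma]_{R,\omega}$. Hence
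\[
\alpha(J_{\omega\omega'}) \subset J_{\omega'} \otimes T_\Gamma + T \otimes J_\omega.
\]
A product of $n+r$ elements of these two ideals has at least $n$ factors from the first one or at least $r+1$ factors from the second one. Since $M_f = (1 \otimes f)\alpha$, the inclusion follows. For the last assertion, take $A = \C[\Gamma]$ and use $ff' = f' \circ M_f$.

(b) For a homogeneous tensor $w$ of length $m$, write $f(w)$ for the value of $f$ on its word of degrees. Define $h_1 = M_f \colon X_1 \to X_0$, and define $h_0 \colon X_0 \to X_1$ by
\[
h_0(w) = \sum_{0 \le j < i \le m-1} f(\sigma^i w)\, \sigma^j w.
\]
The telescoping sums give
\[
(1-\sigma) h_0(w) = \sum_{i=0}^{m-1} f(\sigma^i w) (w - \sigma^i w), \qquad
h_0 (1-\sigma)(w) = (f\cN)(w)\, w - f(w)\, \cN w.
\]
Thus $(1-\sigma)h_0 + h_1 \cN = M_{f\cN}$ and $h_0(1-\sigma) + \cN h_1 = M_{f\cN}$.

The estimate for $h_1$ is (a). For the other one, write $h_0 = (\natural \otimes f\natural) H$, where
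\[
H(a_1, \ldots, a_m) = \sum_{p<q} (a_1 \cdots da_q \cdots a_m) \otimes (g_1 \cdots dg_p \cdots g_m) \in \Omega^1 T \otimes_R \Omega^1 T_\Gamma.
\]
We have
\[
H(xy) = H(x)\alpha(y) + \alpha(x)H(y) + (1 \otimes d)\alpha(x) \cdot (d \otimes 1)\alpha(y).
\]
So $H(x_1 \cdots x_k)$ is a sum of products, each containing at least $k-2$ of the factors $\alpha(x_i)$. For $k = n+r+2$ and $x_i \in J_{\omega\omega'}$, we conclude by~\eqref{eq:natural} and the counting argument of (a).
\end{proof}

A \emph{flat extension of $\tau_\Sigma$ over $R$} is a flat class in $\HP^0(\C[\Gamma]_R)_\Sigma$ whose value at $t=0$ is $[\tau_\Sigma]$. By Proposition~\ref{prop:X}, it is represented by a function $\xi$ satisfying
\begin{equation}\label{eq:flat}
\xi \sigma = \xi, \qquad \partial \xi = \eta \cN, \qquad \xi_0 = 1_\Sigma + \eta_0 \cN.
\end{equation}
Here $\xi$ and $\eta$ are $R$-valued of finite $\omega^t$-order, $\xi_t$ is the value of $\xi$ at $t$, and $\eta_0$ is a $\C$-valued function of finite order for the trivial cocycle. All of them are supported on the words with product in $\Sigma$.

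\begin{prop}\label{prop:transport}
Let $\xi$ represent a flat extension of $\tau_\Sigma$ over $R = C^\infty(I)$. Then, for every graded algebra $A$, the connection is integrable over $\Sigma$. The monodromy from $t$ to $0$ is induced by the homotopy equivalence $M_{\xi_t} \colon X(A_{\omega^t})_\Sigma \to X(A)_\Sigma$.
\end{prop}

\begin{proof}
Let $\check{\xi}$ and $\check{\eta}$ be obtained from $\xi$ and $\eta$ by the substitution $t \mapsto -t$. They have finite $\omega^{-t}$-order. By Proposition~\ref{prop:mult}(a), we get continuous chain maps
\[
M_\xi \colon X(A_R)_\Sigma \to X(A_{R,1})_\Sigma, \qquad M_{\check{\xi}} \colon X(A_{R,1})_\Sigma \to X(A_R)_\Sigma.
\]
Both compositions are $M_{\xi\check{\xi}}$. From~\eqref{eq:flat} we obtain
\[
\xi\check{\xi} - 1_\Sigma = \Bigl( \eta_0 (\xi_0 + 1_\Sigma) + \int_0^t (\eta \check{\xi} - \xi \check{\eta})\, dt \Bigr) \cN.
\]
The integrand has finite order for the trivial cocycle. So does the integral, because the ideal $J_1$ does not depend on $t$. Proposition~\ref{prop:mult}(b) now shows that $M_\xi$ and $M_{\check{\xi}}$ are $R$-linear homotopy inverses. They remain so after evaluation at any $t$. Moreover $\partial M_\xi - M_\xi \partial = M_{\eta\cN}$ is null homotopic, so $M_\xi$ intertwines the connections on homology and on cohomology.

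It remains to consider the constant family $A_{R,1}$. There, integration from $t_0$ to $t$ is a chain map on chains and on cochains. Applied to $\partial y$ it gives $y - y_{t_0}$. Hence the flat classes are exactly the constant ones, and evaluation is bijective on them. Since $M_{\xi_0}$ is homotopic to the identity, the assertion follows.
\end{proof}

\section{The connection in terms of group cohomology}

Let $\tilde{\Gamma}$ be the central extension of $\Gamma$ by $\C$ with a section $g \mapsto \tilde{g}$ such that $\tilde{g}\tilde{h}$ is the product of $\widetilde{gh}$ and $c(g,h)$. Fix $g \in \Gamma$. The preimage $U$ of $\gen{g}$ is abelian, and we write it additively. The preimage $\tilde{Z}_g$ of $Z_g$ is an extension of $N_g$ by $U$. An element $h \in N_g$ fixes $\C \subset U$ and sends $\tilde{g}$ to $\tilde{g} + \chi_g(h)$, where $\chi_g$ is the additive character
\[
\chi_g(h) = c(h,g) - c(g,h).
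\]

If $g$ has infinite order, $U = \Z\tilde{g} \oplus \C$ is contained in the $N_g$-module $V_g = \C\tilde{g} \oplus \C$. If $g$ has finite order, $U$ is the direct sum of $\C$ and a finite group. Then $\chi_g = 0$, and we let $V_g = \C$ be the quotient of $U$ by its torsion. In both cases, let
\[
E_g \in H^2(N_g; V_g)
\]
be the image of the class of the extension $\tilde{Z}_g$. In the first case, the coefficient of $\tilde{g}$ in $E_g$ is the Euler class $\varepsilon_g \in H^2(N_g;\C)$ of $Z_g \to N_g$. In the second case, $E_g$ corresponds to $[c]|_{Z_g}$ under the isomorphism $H^*(N_g;\C) \simeq H^*(Z_g;\C)$.

Let $R_g$ be $R$ with $h \in N_g$ acting by $e^{-t\chi_g(h)}$. Cup products with $E_g$ are formed by means of the equivariant pairing
\begin{equation}\label{eq:pairing}
V_g \otimes R_g \to R_g, \qquad (z_1 \tilde{g} + z_2) \otimes r \mapsto z_1\, \partial r + z_2\, r.
\end{equation}

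In the next proposition, the description of $\HC^*$ and $S$ is the twisted form of Burghelea's theorem~\cite{Bu}. The formula for $\nabla$ in (b) goes back to~\cite{Yam1,CY}. The signs depend only on conventions.

\begin{prop}\label{prop:group}
There are the following isomorphisms, under which $1 \in H^0(N_g;\C)$ corresponds to $\tau_{[g]}$ at $t=0$.
\begin{enumerate}
\item[(a)] If $g$ has infinite order, then $\HC^n(\C[\Gamma]_R)_{[g]} \simeq H^n(N_g; R_g)$, with $S = \pm \varepsilon_g \cup {}$ and $\nabla = \pm E_g \cup {}$.
\item[(b)] If $g$ has finite order, then $\HC^n(\C[\Gamma]_R)_{[g]} \simeq \bigoplus_{j \ge 0} H^{n-2j}(N_g; R)\, S^j$, with $\nabla = S\partial \pm E_g \cup {}$.
\end{enumerate}
The assertions about $\HC^n$ and $S$ also hold when $R = \C$ and $t$ is a number.
\end{prop}

\begin{proof}
Let $\cG$ be the groupoid with objects $x \in \gen{g}\backslash\Gamma$ and arrows $(x,\gamma) \colon x \to x\gamma$ for $\gamma \in \Gamma$. Its algebra $\C[\cG]$ is graded by $\gamma$, and $N_g$ acts on it by left translation of $x$. Let $P_n \subset C_n(\C[\cG])$ be spanned by the tensors $(a_0, \ldots, a_n)$ and $(1, a_1, \ldots, a_n)$ of composable arrows whose product has the form $(x, x^{-1}gx)$. The group $N_g$ permutes this basis freely. Forgetting $x$ identifies the set of orbits with the basis of $C_n(\C[\Gamma])_{[g]}$, compatibly with the deformed $b$, $B$, and $\nabla$. Let $\aug \colon P_0 \to \C$ be the sum of the coefficients.

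We first compute the homology of $P$ for the undeformed product. The tensors without the adjoined unit span a subcomplex for $b$. The quotient is contracted by inserting identity arrows. On the subcomplex, the map
\[
(x; \gamma_0, \ldots, \gamma_n) \mapsto (x\gamma_0, x\gamma_0\gamma_1, \ldots, x\gamma_0 \cdots \gamma_n) \in \gen{g}\backslash\Gamma^{n+1}
\]
is an isomorphism onto the coinvariants of the homogeneous bar resolution. Thus $H_*(P,b) = H_*(\gen{g};\C)$.

Choose representatives $s(x) \in \tilde{\Gamma}$ of the cosets $x \in U\backslash\tilde{\Gamma} = \gen{g}\backslash\Gamma$, and put
\[
\lambda(x,\gamma) = s(x)\, \tilde{\gamma}\, s(x\gamma)^{-1} \in U.
\]
For composable arrows $a, a'$ of degrees $\gamma, \gamma'$, we have
\begin{equation}\label{eq:lambda}
\lambda(a) + \lambda(a') - \lambda(aa') = c(\gamma,\gamma').
\end{equation}
From now on we regard $\lambda$ as $V_g$-valued. We write $\lambda = \nu\tilde{g} + f$ if $g$ has infinite order, and $\lambda = f$ otherwise. For a basis element $p$ of $P$, let $\lambda(p)$, $\nu(p)$, $f(p)$ be the sums over its arrows. If $p$ is based at $x$, then $\lambda(p)$ is the image of $s(x)\tilde{\gamma}_0 \cdots \tilde{\gamma}_n s(x)^{-1} \in \tilde{g} + \C$. Therefore
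\begin{equation}\label{eq:equiv}
\lambda(hp) = h\lambda(p), \qquad f(hp) = f(p) + \chi_g(h),
\end{equation}
and $\nu(p) = 1$ in the case of infinite order.

In that case, $(a_0,a_1) \mapsto \nu(a_1)$ is a $b$-cocycle whose composition with $B$ is $\aug$. So $B \colon H_0(P,b) \to H_1(P,b)$ is bijective, and $\Tot P$ is a free $\C[N_g]$-resolution of $\C$. If $g$ has finite order, the maps $\aug \circ S^j$ instead define an equivariant quasi-isomorphism $\Tot P \to \bigoplus_{j \ge 0} \C[2j]$.

By~\eqref{eq:lambda}, the map $a \mapsto e^{tf(a)}a$ is an isomorphism from $\C[\cG]_R$ to the undeformed algebra $R \otimes \C[\cG]$. It carries the connection $\partial$ to $\partial - f$, where $f$ denotes the Hochschild cochain $a \mapsto f(a)a$. It turns an invariant cochain $\phi$ into the cochain $\psi(p) = e^{-tf(p)}\phi(p)$. By~\eqref{eq:equiv}, the cyclic cochain complex of $\C[\Gamma]_R$ over $[g]$ becomes $\Hom_{N_g}(\Tot P, R_g)$. This proves the formulas for $\HC^n$. The connection becomes
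\[
\nabla\psi = S\partial\psi + \psi \circ (\cL_f - \iota_{\delta f}).
\]

Consider the chain map
\[
\kappa = \cL_\lambda - \iota_{\delta\lambda} = [b+B, \iota_\lambda] \colon \Tot_n P \to V_g \otimes \Tot_{n-2} P.
\]
It is equivariant by~\eqref{eq:lambda} and~\eqref{eq:equiv}. If $g$ has infinite order, its coefficient of $\tilde{g}$ is $S$, since $\cL_\nu = 1$ and $\delta\nu = 0$. Then $\nabla\psi$ is the composition of $(1 \otimes \psi)\kappa$ with~\eqref{eq:pairing}. Composition products agree with cup products~\cite[Section~V.4]{Br1}, and $\kappa$ commutes with $S$. So in both cases it remains to show that the cocycle $\aug \circ \kappa$ represents $\pm E_g \cdot \aug$.

We have $\aug \circ \kappa = \theta \circ (b+B)$ with $\theta(a_0,a_1) = \lambda(a_1)$. Choose lifts $\hat{h} \in \tilde{Z}_g$ of the elements $h \in N_g$. Define $u_h(x) \in U$ and $E(h,h') \in U$ by
\[
\hat{h}\, s(h^{-1}x) = u_h(x)\, s(x), \qquad \hat{h}\, \hat{h}' = E(h,h')\, \widehat{hh'}.
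\]
Regard $u_h$ as a $V_g$-valued cochain on $P_0$. We have $(h\lambda - \lambda)(x,\gamma) = u_h(x) - u_h(x\gamma)$, and computing $\hat{h}\hat{h}'s((hh')^{-1}x)$ in two ways gives the second of the equations
\[
h\theta - \theta = -u_h \circ b, \qquad h u_{h'} - u_{hh'} + u_h = E(h,h') \aug.
\]
They say that $\aug \circ \kappa$ is cohomologous to $\pm E \cdot \aug$ in the double complex $C^*(N_g; \Hom(\Tot P, V_g))$. Since $E$ represents the class of $\tilde{Z}_g$, this completes the proof.
\end{proof}

\section{Existence of the monodromy}

\subsection{From formal to analytic extensions}

A nonzero element of $\cO$ has finitely many zeros on $I$, so it is a polynomial times a unit. Hence $\cO$ is a principal ideal domain, and it has no nonzero proper ideal stable under $\partial$.

\begin{prop}\label{prop:Dmod}
Let $Q$ be an $\cO$-module with a connection $\nabla$. If $Q$ is a sum of finitely generated $\nabla$-stable submodules, then it has a basis of flat elements.
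\end{prop}

\begin{proof}
We show that $\cO \otimes \ker\nabla \to Q$ is bijective. Passing to a directed union, we may assume that $Q$ is finitely generated. Its torsion submodule is stable under $\nabla$, because $fy = 0$ implies $f^2\nabla y = 0$. The annihilator of this submodule is nonzero and stable under $\partial$, hence equal to $\cO$. So $Q$ is free of finite rank. Then $\nabla y = 0$ is a linear differential system with analytic coefficients around $I$, and it has an analytic fundamental solution.
\end{proof}

\begin{prop}\label{prop:analytic}
If $\tau_\Sigma$ has a flat extension over $\C[[t]]$, then it has one over $\cO$.
\end{prop}

\begin{proof}
Put $R = \cO$, $X = X(\C[\Gamma]_R)_\Sigma$, and $J = J_{\omega^t}$. Let $\hat{\xi}$, $\hat{\eta}$, $\eta_0$ be a formal solution of~\eqref{eq:flat}, written in a new variable $s$, and let $r$ bound their orders.

We first construct substitutes for the powers of $\partial$ whose shift is bounded. Define $\C$-linear chain maps $D_k$ of $X$ by
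\[
M_{\hat{\xi}}\, e^{s\partial} = \sum_{k \ge 0} \frac{s^k}{k!} D_k.
\]
The ring homomorphism $e^{s\partial} \colon R \to R[[s]]$ sends $\omega^t$ to $\omega^s\omega^t$, hence $J^n$ into $J_{\omega^s\omega^t}^n$. By Proposition~\ref{prop:mult}(a) over $R[[s]]$, every $D_k$ has shift at most $r$. The $D_k$ commute with $\partial$, and they act on the coefficient of each word separately. We have
\[
\partial_s (M_{\hat{\xi}}\, e^{s\partial}) = M_{\hat{\eta}\cN}\, e^{s\partial} + M_{\hat{\xi}}\, e^{s\partial}\, \partial.
\]
So Proposition~\ref{prop:mult}(b) gives $\C$-linear homotopies
\begin{equation}\label{eq:D1}
D_0 \simeq 1, \qquad D_{k+1} \simeq D_k \partial
\end{equation}
of shift at most $r+2$. It follows that $D_l D_{k+1} \simeq D_l \partial D_k \simeq D_{l+1} D_k$. Adding up these homotopies, we obtain
\begin{equation}\label{eq:D2}
D_l D_k \simeq D_{l+k}
\end{equation}
by a homotopy of shift at most $2r+2$, whatever $k$ and $l$ are.

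Next we pass to homology. Put $K_n = X_{n \bmod 2}/J^n$ for $n \ge 1$, and $K_n = 0$ for $n \le 0$. This is a $\Z$-graded complex of free $R$-modules; let $H_n$ be its homology. We write $\pi$ for any of the maps $H_{n+2j} \to H_n$ induced by the identity of $X$. For $M = R$ and $M = R/tR$, the direct limit of $H^{2n}(\Hom_R(K,M))$ is $\HP^0(\C[\Gamma]_R)_\Sigma$ and $\HP^0(\C[\Gamma])_\Sigma$, respectively. Fix an even integer $m \ge r+3$. We get maps $\partial \colon H_{n+2} \to H_n$ and $D_k \colon H_{n+m} \to H_n$. The homotopies~\eqref{eq:D1} become equalities of maps $H_{n+m} \to H_n$, and~\eqref{eq:D2} becomes an equality of maps $H_{n+2m} \to H_n$.

Make $H_n[[s]]$ an $R$-module by letting $f$ act as $e^{s\partial}f$. Then $\partial_s$ is a connection on it. The maps
\[
\Phi = \sum_l \frac{s^l}{l!} D_l \colon H_{n+m} \to H_n[[s]], \qquad \Psi = \Phi\pi \colon H_{n+2m} \to H_n[[s]]
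\]
are $R$-linear, and so is evaluation at $s=0$. By~\eqref{eq:D1} and~\eqref{eq:D2}, for $y \in H_{n+2m}$ and $z \in H_{n+2m+2}$ we have
\begin{equation}\label{eq:Psi}
\Psi(y)|_{s=0} = \pi y, \qquad \partial_s^k \Psi(y) = \Phi(D_k y), \qquad \partial_s \Psi(\pi z) = \Psi(\partial z).
\end{equation}

A class $y$ is represented by a combination of finitely many words, and all the $D_k y$ are represented by combinations of the same words. Since $R$ is Noetherian, they lie in a finitely generated submodule of $H_{n+m}$. By~\eqref{eq:Psi}, the elements $\partial_s^k\Psi(y)$ for $k \ge 0$ therefore span a finitely generated module. Let $Q_n$ be the sum of these modules over all $y$. Proposition~\ref{prop:Dmod} shows that $Q_n$ has a basis of $\partial_s$-flat elements.

In particular, $\pi \colon H_{n+2m} \to H_n$ factors through the free module $Q_n$, so it induces zero on $\Ext^1_R(-,M)$. The universal coefficient theorem over the principal ideal domain $R$ now gives
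\begin{equation}\label{eq:uct}
\varinjlim_n H^{2n}(\Hom_R(K,M)) \simeq \varinjlim_n \Hom_R(H_{2n}, M).
\end{equation}

The trace $\tau_\Sigma$ defines an $R$-linear map $\tau \colon H_2 \to R/tR = \C$. Let $\ell \colon Q_2 \to R$ be the $R$-linear map which sends each flat basis element $q$ to the constant function $\tau(q|_{s=0})$. Then $\partial\ell = \ell\partial_s$. By~\eqref{eq:uct}, the functional $\ell\Psi$ on $H_{2m+2}$ defines a class in $\HP^0(\C[\Gamma]_R)_\Sigma$. Its covariant derivative induces $\partial\ell\Psi\pi - \ell\Psi\partial$ on $H_{2m+4}$, which is zero by~\eqref{eq:Psi}. Its value at $t=0$ induces $\tau\pi$, again by~\eqref{eq:Psi}. Using~\eqref{eq:uct} for $M = R$ and for $M = R/tR$, we conclude that it is a flat extension of $\tau_\Sigma$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:main}
Let $\Gamma$ be any discrete group, $c$ a normalized $\C$-valued $2$-cocycle, and $\Sigma \subset \Gamma$ a union of conjugacy classes. The following conditions are equivalent.
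\begin{enumerate}
\item[(i)] For every $\Gamma$-graded algebra, the Gauss--Manin connection is integrable over $\Sigma$.
\item[(ii)] The trace $\tau_\Sigma$ has a flat extension $\xi$ over $C^\infty(I)$.
\item[(iii)] The trace $\tau_\Sigma$ has a flat extension over $\C[[t]]$.
\item[(iv)] There is an integer $n \ge 0$ such that the following holds for every $g \in \Sigma$. If $g$ has finite order, then $[c]^{n+1}$ vanishes on $Z_g$. If $g$ has infinite order, then there is $y \in H^{2n}(N_g; \C[[t]]_g)$ with
\[
E_g \cup y = 0, \qquad y|_{t=0} = \varepsilon_g^n.
\]
\end{enumerate}
When they hold, the monodromy is induced by the homotopy equivalences $M_{\xi_t}$. In particular, for every $\phi \in \HP^*(A)_\Sigma$ and every flat family $z_t \in \HP_*(A_{\omega^t})$, we have
\[
\langle \phi \circ M_{\xi_t}, z_t \rangle = \langle \phi, z_0 \rangle \quad (t \in I).
\]
\end{thm}

\begin{proof}
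Condition (i) for $A = \C[\Gamma]$ gives (ii), and taking Taylor series at $0$ gives (iii). Proposition~\ref{prop:analytic} and the map $\cO \to C^\infty(I)$ show that (iii) implies (ii). Proposition~\ref{prop:transport} shows that (ii) implies (i) and the last assertions.

It remains to compare (iii) and (iv). Put $R = \C[[t]]$. The group $\HP^0$ is the direct limit of the $\HC^{2n}$, and the $\Sigma$-part of $\HC^{2n}$ is the product of its parts over the conjugacy classes. So (iii) means that, for some $n$ and every $[g] \subset \Sigma$, there is $y \in \HC^{2n}(\C[\Gamma]_R)_{[g]}$ with $\nabla y = 0$ and $y|_{t=0} = S^n\tau_{[g]}$. For $g$ of infinite order, this is the condition in (iv) by Proposition~\ref{prop:group}(a). For $g$ of finite order, write $y = \sum_{j=0}^n y_j S^{n-j}$ with $y_j \in H^{2j}(N_g;\C)[[t]]$. By Proposition~\ref{prop:group}(b), the equations are
\[
y_0 = 1, \qquad \partial y_j = \mp E_g y_{j-1}, \quad y_j|_{t=0} = 0 \quad (1 \le j \le n), \qquad E_g y_n = 0.
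\]
They force $y_j = (\mp tE_g)^j/j!$, and are solvable exactly when $E_g^{n+1} = 0$.
\end{proof}

\begin{cor}
The connection is integrable over the set of all elements of finite order, for every graded algebra, if and only if $[c]$ is nilpotent in $H^*(\Gamma;\C)$. The same is true over $\{e\}$.
\end{cor}

\begin{proof}
Apply (iv), and note that $Z_e = \Gamma$.
\end{proof}

\begin{rmk}
Suppose that $\Sigma$ consists of elements of finite order and that (iv) holds. For a word $w = (g_1, \ldots, g_m)$ with product in $\Sigma$, the element $\tilde{g}_1 \cdots \tilde{g}_m$ is uniquely the product of a torsion element of $\tilde{\Gamma}$ and a number $a(w)$. The function $e^{ta}$ is $\sigma$-invariant of $\omega^t$-order $0$, and it represents the class $1$ of Proposition~\ref{prop:group}(b). Hence $\partial^k e^{ta} = a^k e^{ta}$ represents $(\pm E_g)^k$, and the flat extension is
\[
\xi = e^{ta} \sum_{k=0}^n \frac{(-ta)^k}{k!}.
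\]
This is the exponential formula of~\cite{Yam1,CY}.
\end{rmk}

\subsection{Centralizers with bounded cohomology}

The truncation in the next proof follows the idea used for Banach algebras of finite dimension in~\cite{Kh,Yas1}. We need it only over $\C[[t]]$, so the hypothesis concerns only trivial coefficients.

\begin{thm}\label{thm:bounded}
Suppose that there is $p \ge 1$ such that $H^n(Z_g;\C) = 0$ for all $n > p$ and all $g \in \Sigma$. Then the conditions of Theorem~\ref{thm:main} hold for every $2$-cocycle $c$.
\end{thm}

\begin{proof}
We verify (iii). Let $C^n$ be the $\Sigma$-part of the Hochschild $n$-cochains of $\C[\Gamma]_R$ for $R = \C[[t]]$. It is the space of power series with coefficients in the $n$-cochains of $\C[\Gamma]$. At $t=0$, the Hochschild cohomology is $\prod_{[g] \subset \Sigma} H^n(Z_g;\C)$ by~\cite{Bu}, so it vanishes for $n > p$. Choose a constant operator $h_0$ of degree $-1$ which is zero on $C^{\le p}$ and satisfies $bh_0 + h_0b \equiv 1$ modulo $t$ on $C^n$ for $n > p$. On these $C^n$, the operator $bh_0 + h_0b$ is invertible and commutes with $b$. Put $h = h_0(bh_0 + h_0b)^{-1}$ there, and $h = 0$ on $C^{\le p}$. Then $bh + hb = 1$ in degrees above $p$.

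The chain map $\rho = 1 - [b+B,h]$ lowers degrees above $p$ by $2$, and it preserves $C^{\le p}$. It is the identity on the subcomplex
\[
\cF = C^{<p} \oplus \ker(b|_{C^p}) = \{ \phi \in C^{\le p} \mid (b+B)\phi \in C^{\le p} \}.
\]
Since $\nabla$ raises degrees by at most $2$, the chain map $\nabla' = \rho\nabla$ preserves $C^{\le p}$, and hence $\cF$. It is a connection on $\cF$, which is $t$-adically complete and torsion-free. Regard $\tau_\Sigma$ as a constant cochain in $C^0 \subset \cF$, and put
\[
\xi = \sum_{k \ge 0} \frac{(-t)^k}{k!} (\nabla')^k \tau_\Sigma \in \cF.
\]
Then $\nabla'\xi = 0$ and $\xi|_{t=0} = \tau_\Sigma$.

The cochain $\psi = (b+B)\xi$ satisfies $\nabla'\psi = 0$ and is divisible by $t$. If $\psi = t^k\psi_1$ with $k \ge 1$, then $k\psi_1 = -t\nabla'\psi_1$, so $\psi$ is divisible by $t^{k+1}$. Thus $\psi = 0$, and $\xi$ is a cocycle. Finally $\nabla\xi = (1-\rho)\nabla\xi = (b+B)h\nabla\xi$, so its class is flat.
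\end{proof}

For $\Sigma = \{e\}$, the hypothesis of Theorem~\ref{thm:bounded} is that of~\cite[Theorem~1]{Yam1}. For $\Sigma = \Gamma$ we obtain the following.

\begin{cor}
Suppose that $\Gamma$ has finite homological dimension over $\Q$, or more generally that its centralizers have uniformly bounded cohomology. Then for every graded algebra $A$ and every $c$, the Gauss--Manin connection is integrable on the whole of periodic cyclic homology and cohomology. For $\C^\times$-valued cocycles $\omega$, the groups $\HP_*(A_\omega)$ and $\HP^*(A_\omega)$ depend up to isomorphism only on the Bockstein class of $\omega$ in $H^3(\Gamma;\Z)$.
\end{cor}

\begin{proof}
Homological dimension does not increase on passing to subgroups, so Theorem~\ref{thm:bounded} applies. If $\omega$ and $\omega'$ have the same Bockstein class, then $\omega'$ is cohomologous to $\omega e^c$ for some $c$. Apply the first assertion to the graded algebra $A_\omega$.
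\end{proof}

\begin{rmk}
For any $\Gamma$, the classes $[c]$ satisfying the conditions of Theorem~\ref{thm:main} with $\Sigma = \Gamma$ form a subspace of $H^2(\Gamma;\C)$. Indeed, a coboundary gives a family isomorphic to a constant one, solutions of~\eqref{eq:flat} can be multiplied, and $t$ can be rescaled in (iii). By (i), these subspaces are stable under pullback along group homomorphisms. For example, Thompson's group $F$ has $H^*(F;\C) = H^*(\Z^2;\C) \otimes \C[u]$ with $u$ of degree $2$, the first factor coming from the abelianization~\cite{Br2}. So the connection is integrable for all $F$-graded algebras exactly when $[c]$ comes from $\Z^2$.
\end{rmk}

\begin{example}
Classes of infinite order can contribute in Theorem~\ref{thm:bounded}, and their monodromy need not be polynomial in $t$. By~\cite{KT}, there is a group $N$ with $H^*(N;\Z) = \Z[x_1,x_2]/(x_1x_2)$, where the $x_i$ have degree $2$. Let $\Gamma$ be its central extension by $\gen{g} \simeq \Z$ with class $x_1+x_2$, and let $c$ be inflated from $x_1$. The Gysin sequence gives $H^*(\Gamma;\C) = \C[c]/(c^2)$, so the theorem applies to $\Sigma = \{g\}$. Here $E_g = (x_1+x_2)\tilde{g} + x_1$, and (iv) is solved by $y = e^{-t}x_1 + x_2$.
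\end{example}

\section{A deformation which changes periodic cyclic homology}

We now show that the hypothesis on centralizers cannot be replaced by the boundedness of $H^*(\Gamma)$. The use of the Kan--Thurston theorem to prescribe the groups $N_g$ goes back to~\cite{Bu}. To control the other conjugacy classes, we use Leary's version of it~\cite[Theorem~A]{Le}. It associates with a simplicial complex $K$ a locally CAT(0) cubical complex $T_K$, and a map $T_K \to K$ which is an isomorphism on homology with all local coefficients on $K$. If $K$ is finite, so is $T_K$. In general $T_K$ is the union of the $T_L$ over the finite subcomplexes $L$, and the inclusions are injective on fundamental groups.

\begin{prop}\label{prop:cat0}
Let $K$ be connected and $G = \pi_1(T_K)$. For every $h \neq e$ in $G$, there is a homomorphism from the centralizer of $h$ to $\C$ which sends $h$ to $1$.
\end{prop}

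\begin{proof}
First let $K$ be finite. Then $G$ acts freely, properly, and cocompactly on a CAT(0) space, so $h$ is hyperbolic. Its centralizer preserves the splitting $\mathrm{Min}(h) = Y \times \R$ and acts on $\R$ by translations~\cite[Theorem~II.6.8]{BH}. Hence $h$ has infinite order in the abelianization of its centralizer. This property passes to directed unions, so it holds for any $K$. It implies the assertion because $\C$ is divisible.
\end{proof}

\begin{thm}\label{thm:jump}
There are a torsion-free group $\Gamma$ with the rational Betti numbers of $S^1 \times S^2$ and a normalized $\Q$-valued $2$-cocycle $\omega_0$ on it with the following properties. Put $\omega^t = e^{\sqrt{-1}t\omega_0}$. For every $t \neq 0$, the even and odd periodic cyclic homology and cohomology groups of $\C[\Gamma]_{\omega^t}$ all have dimension $2$. For $t = 0$, the groups $\HP_0(\C[\Gamma])$ and $\HP^0(\C[\Gamma])$ have infinite dimension.
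\end{thm}

\begin{proof}
Let $\cM$ be the free graded commutative algebra over $\Q$ on generators $\bar{x}$, $\varepsilon$, $x$, $\bar{y}$, $y$ of degrees $1,2,2,2,3$, with the differential
\[
d\bar{x} = d\varepsilon = 0, \qquad dx = \varepsilon\bar{x}, \qquad d\bar{y} = -2x\bar{x}, \qquad dy = x^2 + \varepsilon\bar{y}.
\]
This is the model of~\cite{VB} for the Borel construction of the free loop space of $S^2$. We have $H^2(\cM) = \Q\varepsilon$. The class $\varepsilon$ is not nilpotent, because $\cM$ retracts onto $\Q[\varepsilon]$. Let $\varphi$ be the automorphism of $\cM$ which fixes $x$ and $y$, multiplies $\varepsilon$ by $2$, and divides $\bar{x}$ and $\bar{y}$ by $2$.

Since $\cM$ is a minimal algebra of finite type, it has a functorial realization $Y$. This is a connected nilpotent space with $\pi_1(Y) = \Q$ and $H^*(Y;\Q) = H^*(\cM)$, see~\cite{BG}. Let $K$ be a simplicial complex weakly equivalent to the mapping torus of $\varphi$ on $Y$, and put $G = \pi_1(T_K)$. Let $G_0$ be the kernel of $G \to \pi_1(K) \to \Z$. Passing to the infinite cyclic covers, we see that $G_0$ and $Y$ have the same homology for all local coefficients on $Y$. In particular $H^*(G_0;\Q) = H^*(\cM)$, and a generator of $G/G_0$ acts on it by $\varphi$.

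Let $Q$ be the $G$-module $\Q$ on which $G_0$ acts trivially and this generator acts by $1/2$. Then $\varepsilon \in H^2(G_0;Q)$ is invariant. By the Wang sequence it extends to $G$, and defines an extension
\[
1 \to Q \to \Gamma \to G \to 1.
\]
The group $\Gamma$ is torsion-free, as $G$ is by Proposition~\ref{prop:cat0}. The preimage $\Gamma_0$ of $G_0$ is a central extension with class $\varepsilon$, and $\Gamma/\Gamma_0 = \Z$.

We compute the rational cohomology of $\Gamma$. The Gysin sequence of $\Gamma_0 \to G_0$ expresses $H^*(\Gamma_0)$ through the kernel and the cokernel of $\varepsilon$ on $H^*(\cM)$. The long exact sequence of $\varepsilon\cM \subset \cM$ expresses $H^*(\cM/\varepsilon\cM)$ through the same spaces. The actions of $\Z$ agree, since the generator multiplies both $H^1(Q;\Q)$ and $\varepsilon$ by $2$. So the generator has the same characteristic polynomial on $H^n(\Gamma_0)$ as $\varphi$ has on $H^n(\cM/\varepsilon\cM)$. On $\cM/\varepsilon\cM$ the map $\varphi$ is diagonal. Its fixed subalgebra is generated by $x$ and $y$ with $dy = x^2$, and has the cohomology of $S^2$. The Wang sequence now shows that $\Gamma$ has the Betti numbers of $S^1 \times S^2$, and that $H^2(\Gamma) \to H^2(\Gamma_0)$ is injective. Let $\omega_0$ represent a nonzero class in $H^2(\Gamma;\Q)$, and put $c = \sqrt{-1}\,\omega_0$.

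We claim that the biadditive map $\omega_0(h,g) - \omega_0(g,h)$ on $\Gamma_0 \times Q$ is not zero. Otherwise the preimage of $Q$ would be central in the extension of $\Gamma_0$ by $\Q$ defined by $\omega_0$. This preimage would split as $\Q \oplus Q$, and dividing by the second summand would show that $[\omega_0]|_{\Gamma_0}$ is inflated from $G_0$. But $H^2(G_0) = \Q\varepsilon$ maps to zero in $H^2(\Gamma_0)$, a contradiction. Since the map is $\Q$-linear in $g$, we get $\chi_g \neq 0$ for every nontrivial $g \in Q$.

We now go through the conjugacy classes by means of Proposition~\ref{prop:group}, with $t$ a number. Over $\{e\}$, the even and odd periodic cyclic cohomology groups are the even and odd parts of $H^*(\Gamma;\C)$, for all $t$. If $g \notin Q$, Proposition~\ref{prop:cat0} gives a homomorphism $Z_g \to \C$ sending $g$ to $1$. Hence $\varepsilon_g = 0$, and $S = 0$ over $[g]$.

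Let $g$ be a nontrivial element of $Q$. Then $Z_g = \Gamma_0$, and $N_g \to G_0$ has the torsion abelian kernel $Q/\gen{g}$. So $\chi_g$ factors through $G_0$. It factors further through $\pi_1(Y) = \Q$, because $H^1(G_0;\C) = H^1(Y;\C)$. If $L_t$ is the local system on $Y$ given by $e^{-t\chi_g}$, we obtain
\[
\HC^n(\C[\Gamma]_{\omega^t})_{[g]} \simeq H^n(Y; L_t),
\]
and $S$ is a nonzero multiple of $\varepsilon \cup {}$.

Suppose that $t \neq 0$. The image of $t\chi_g$ is a nonzero divisible group, so there is $h \in \pi_1(Y)$ with $e^{-t\chi_g(h)} \neq 1$. As $Y$ is nilpotent, $h$ acts unipotently on the cohomology of the universal cover $\tilde{Y}$ in each degree. Hence $h-1$ is invertible on $H^q(\tilde{Y};\C) \otimes L_t$. Since $h$ is central, the cohomology of $\pi_1(Y)$ with these coefficients vanishes. The Cartan--Leray spectral sequence gives $H^*(Y;L_t) = 0$.

Thus for $t \neq 0$ we have $S = 0$ on cyclic cohomology over the whole of $\Gamma \setminus \{e\}$. By duality the same holds on cyclic homology. Both periodic theories therefore vanish over $\Gamma \setminus \{e\}$, and only the class of $e$ contributes. There the groups $\HC^n$ have finite dimension, so periodic homology is dual to periodic cohomology. This gives the dimension $2$ in each parity.

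For $t = 0$ and nontrivial $g \in Q$, the group $\HP^0(\C[\Gamma])_{[g]}$ is nonzero because $\varepsilon$ is not nilpotent. The groups $H^n(Y;\C)$ have finite dimension, so $\HP_0(\C[\Gamma])_{[g]}$ is its dual and is nonzero as well. The conjugacy class of $g$ is $2^{\Z}g$, so there are infinitely many such direct summands.
\end{proof}

\end{document}
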